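\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\operatorname{TotVar}}
\newcommand{\Lone}{{\bf L}^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[1]{\par\smallskip\noindent{\sc Step #1.}}

\title{A Short Proof of the Stability of Large BV Solutions\\ in a Model of Granular Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

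\begin{document}
\maketitle

\begin{abstract}
In one space dimension, the Hadeler--Kuttler model of a granular material is a $2\times2$ system of balance laws. Its characteristic fields lose genuine nonlinearity along two lines, and its source is not dissipative. Ancona, Caravenna and Christoforou proved that it generates a semigroup whose $\Lone$ Lipschitz constant grows at most exponentially in time, for data with a thin rolling layer, a nearly critical slope and arbitrarily large total variation.

We give a short, self-contained proof of this theorem. Two solutions are compared in Lagrangian coordinates, where the first component of the flux has no quadratic term. There a Lyapunov functional with almost constant weights suffices, and its variation at a front is read from a linear identity. The same estimate shows that the approximate solutions converge, at first order in the time step.
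\end{abstract}

{\small\noindent\textit{Keywords:} Balance laws; granular flow; $\Lone$ stability; large $BV$; Lagrangian coordinates.

\noindent\textit{2020 MSC:} 35L65; 76T25; 35L45.}

\tableofcontents

\section{Introduction}

In the model of Hadeler and Kuttler~\cite{HK}, a granular material consists of a standing layer covered by a rolling one. Grains are set in motion where the slope exceeds the critical value $1$, and come to rest where it is smaller. In one space dimension, the thickness $h\ge0$ of the rolling layer and the slope $p>0$ of the standing layer obey
\begin{equation}\label{sys}
h_t-(hp)_x=(p-1)h,\qquad p_t+((p-1)h)_x=0 .
\end{equation}
We shall also study the homogeneous system
\begin{equation}\label{hom}
h_t-(hp)_x=0,\qquad p_t+((p-1)h)_x=0 .
\end{equation}
These systems are strictly hyperbolic. Genuine nonlinearity fails on $\{p=1\}$ for the first field and on $\{h=0\}$ for the second. An \emph{entropy weak solution} will be a weak solution whose jumps satisfy the Lax inequalities.

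Amadori and Shen~\cite{AS} constructed global solutions of~\eqref{sys} with large total variation and small $h$. Their stability was proved by Ancona, Caravenna and Christoforou~\cite{ACC} (see also the survey~\cite{ACC0}) when $p-1$ is small as well: system~\eqref{hom} generates a uniformly Lipschitz semigroup in $\Lone$, and~\eqref{sys} generates one whose Lipschitz constant grows exponentially \cite[Theorems 2.4 and 2.7]{ACC}. We know of no other proof. The one in~\cite{ACC} adapts the functional of Liu and Yang~\cite{LY} and of Bressan, Liu and Yang~\cite{BLY}. It requires exponential weights with a hierarchy of constants, fourth order estimates on the wave curves, and the a priori bounds of~\cite{AS}. To pass to the limit in the operator splitting it follows~\cite{AG}, using a second, perturbed functional and a uniqueness theorem for quasidifferential equations.

Here we prove the same two theorems without these tools. The main difficulty is a feedback between the two families. A perturbation of either family displaces the waves of the other, and when the total variation is large both effects are large. Our proof rests on three observations.
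\begin{enumerate}
\item[(i)] \emph{A change of the space variable makes one of the two effects small.} Put $q=p-1$ and $y=x-\int_{-\infty}^xq$. At $h=0$ the first characteristic speed, which is $-1-q$ in the variable $x$, becomes $-1+q^2$ in the variable $y$. Its variation is therefore small if $q$ is small in ${\bf L}^\infty$, even when $\TV q$ is large.
\item[(ii)] \emph{The wave curves need not be expanded.} We decompose the difference of two solutions along the eigenvectors of the averaged Jacobian matrix. The Rankine--Hugoniot condition then becomes a linear identity between characteristic fluxes. One computation covers both families and both solutions.
\item[(iii)] \emph{The source can be spread over each time step.} This perturbs the fronts no more than front tracking itself does. Approximations with different time steps can then be compared directly, and they form a Cauchy family.
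\end{enumerate}
In the regime considered, the a priori bounds also have a short proof. We include it, so that no result of~\cite{ACC} or~\cite{AS} is assumed. We do not address whether the Lipschitz constant for~\eqref{sys} stays bounded in time, a question raised in~\cite{ACC}.

Several ingredients are known. Weights that count approaching waves come from~\cite{LY,BLY}, and the idea of multiplying the strength of a $1$-wave by its distance from $\{p=1\}$ comes from~\cite{ACC}. The averaged matrix and the characteristic fluxes were used for small $BV$ solutions by Hu and LeFloch~\cite{HL}; see also~\cite{LeF}. Lagrangian coordinates for weak solutions go back to Wagner~\cite{W}. As in~\cite{AS}, the source is controlled through the transversal motion of its two factors, and as in~\cite{BD} the scheme has no non-physical fronts. The cancellation behind~(i) is exploited in a different way by Bressan, Marconi and Vaidya~\cite{BMV}, who treat genuinely nonlinear systems by the homotopy method of~\cite{BC}.

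Section~\ref{S2} introduces the scheme and the functional, and states the results. Section~\ref{S3} contains the interaction estimates and the a priori bounds. The stability estimate, which is the core of the paper, is proved in Section~\ref{S4}. The semigroups are constructed in Section~\ref{S5}.

\section{Preliminaries and main results}\label{S2}

We set $u=(u_1,u_2)=(h,q)$ and treat~\eqref{sys} and~\eqref{hom} together as
\begin{equation}\label{eq}
u_t+F(u)_x=\omega\Sigma(u),\qquad F(u)=(-h-hq,\,hq),\qquad \Sigma(u)=(hq,\,0),\qquad\omega\in\{0,1\}.
\end{equation}
Writing $\|\cdot\|$ for the $\Lone$ norm, we define
\[
\cD(M,\delta)=\big\{u\in\Lone(\R;\R^2):\ 0\le h\le\delta,\ |q|\le\delta,\ \TV h+\TV q\le M,\ \|h\|+\|q\|\le M\big\}.
\]
This set is the closure of its piecewise constant elements, so it is a domain of the kind used in~\cite{ACC}.

All states will lie within $O(\delta)$ of the origin, with $\delta$ small. The symbols $C$ and $O(\cdot)$ involve absolute constants only. The indices $j,k$ always satisfy $\{j,k\}=\{1,2\}$. At a jump, $f^-$ and $f^+$ are the left and right values of $f$, and $[f]=f^+-f^-$. We write $\sigma_\pm=\max\{\pm\sigma,0\}$.

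\subsection{Riemann solver and wave sizes}

The eigenvalues $\lambda_1\approx-1$ and $\lambda_2\approx0$ of $DF$ solve $\lambda^2+(1+q-h)\lambda-h=0$. Hence
\begin{equation}\label{gnl}
\frac{\partial\lambda_k}{\partial u_k}=(-1)^{k+1}u_j\,(1+O(\delta)).
\end{equation}
Since $[F]=DF(h^+,q^-)[u]=DF(h^-,q^+)[u]$, a Rankine--Hugoniot jump of the $k$-th family has speed
\begin{equation}\label{speed}
s=\lambda_k(h^+,q^-)=\lambda_k(h^-,q^+).
\end{equation}
The axis $\{u_j=0\}$ is both a Hugoniot curve and a rarefaction curve of the $k$-th family. We can thus choose smooth Riemann coordinates $w_k=u_k(1+O(u_j))$, with $w_j$ constant along $k$-rarefactions. To a $k$-wave we attach the numbers
\[
\rho=[w_k]\quad\text{(its \emph{size})},\qquad n=w_j^-,\qquad \sigma=(-1)^kn\rho .
\]
Hugoniot and rarefaction curves have a second order contact, and they coincide if $n=0$. So along a Hugoniot curve $[w_j]=n\rho^3\psi_k(w^-,\rho)$, with $\psi_k$ smooth.

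By~\eqref{gnl} and~\eqref{speed}, the Lax inequalities hold exactly when $\sigma\ge0$. The admissible $k$-wave is a shock if $\sigma>0$ and a contact discontinuity if $n=0$. If $\sigma<0$ it is a rarefaction, with $0<[\lambda_k]\le C|\sigma|$. In all cases $[w_j]=\Theta_k(w^-,\rho)$, where $\Theta_k=(-1)^k\sigma_+\rho^2\psi_k$ is Lipschitz and
\begin{equation}\label{Theta}
|\partial_\rho\Theta_k|\le C|n|\rho^2,\qquad |\partial_{w_j}\Theta_k|\le C|\rho|^3,\qquad|\partial_{w_k}\Theta_k|\le C|n||\rho|^3 .
\end{equation}
In particular $w_j$ keeps its sign across a $k$-wave, so the condition $h\ge0$ is preserved.

The jump of $w$ produced by a $1$-wave followed by a $2$-wave differs from the pair of sizes $\boldsymbol\rho=(\rho_1,\rho_2)$ by a map with Lipschitz constant $O(\delta^3)$. Hence Riemann problems are uniquely solvable. Moreover, if waves of sizes $\boldsymbol\rho$ issuing from the left state fall short of the right state by a vector $d$, the true sizes are
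\begin{equation}\label{miss}
\hat{\boldsymbol\rho}=\boldsymbol\rho+d+O(\delta^3|d|).
\end{equation}

\subsection{Approximate solutions}

Fix $\eps>0$ and call $t_m=m\eps$ the \emph{time steps}. An \emph{$\eps$-approximate solution} is a piecewise constant function built from a piecewise constant datum by the following rules.
\begin{itemize}
\item At each time step $t_m>0$, replace $u$ by $u+\omega\eps\Sigma(u)$. Then, and also at $t=0$, solve all Riemann problems and divide each rarefaction into fronts of size $|\rho|\le\eps$.
\item When two fronts collide, solve the Riemann problem and represent each outgoing wave by a \emph{single} front.
\item A shock or contact travels at a speed within $\eps$ of~\eqref{speed}. A rarefaction front travels at a speed strictly between $\lambda_k(u^-)$ and $\lambda_k(u^+)$.
\end{itemize}
The speeds are chosen generically, so that collisions are binary and occur at distinct times, other than the time steps. Two rarefaction fronts of the same family never collide.

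A front located at $x(t)$ satisfies
\begin{equation}\label{defect}
\big|[F(u)]-\dot x\,[u]\big|\le C(\eps+\sigma_-)|\rho| .
\end{equation}
Summing over the fronts, we define the \emph{total strength} and the \emph{error rate}
\[
\cV(t)=\sum|\rho|,\qquad \cE(t)=\sum(\eps+\sigma_-)|\rho| .
\]
The \emph{amount of interaction} in the collision of a front $(\rho,n,\sigma)$ with a front $(\rho',n',\sigma')$ on its right is
\[
I=\begin{cases}|\rho\rho'|&\text{for different families},\\
\min\{|\rho|,|\rho'|\}&\text{for the same family, if }\rho\rho'<0,\\
\sigma_+|\rho'|/\delta&\text{for the same family, if }\rho\rho'>0.\end{cases}
\]
The effect of the source at time $t_m>0$ is recorded by the measure
\[
\pi_m=\omega\eps\Big(|hq|\,dx+\sum_\alpha|\sigma_\alpha|\,\boldsymbol\delta_{x_\alpha}\Big),
\]
computed at $t_m-$. Here $\boldsymbol\delta_{x_\alpha}$ is the Dirac mass at the front $\alpha$. We write $|\pi_m|$ for the total mass.

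\begin{proposition}\label{apriori}
For every $M>0$ there is $M'\ge\max\{M,1\}$ with the following property. Let $\delta$ be small enough, depending on $M$, and let $\eps(1+T)\le\delta^2$. Then every $\eps$-approximate solution with datum in $\cD(M,\delta/M')$ is defined on $[0,T]$ and has finitely many collisions. For $t\le T$ it satisfies $u(t)\in\cD(M',\delta)$, $|w_k|\le\delta$, and
\[
\cV(t)\le M',\qquad \sum_{\rm collisions}I+\sum_m|\pi_m|\le M',\qquad\int_0^t\cE\le M'\eps(1+t).
\]
\end{proposition}

\subsection{Lagrangian coordinates}

The \emph{Lagrangian form} of a function $u\in\Lone$ is the function $U=(U_1,U_2)$ given by
\[
U(y)=\frac{u(x)}{1-q(x)},\qquad y=x-\int_{-\infty}^xq .
\]
The corresponding flux is
\begin{equation}\label{G}
G(U)=F(u)+hq\,U=\left(-U_1+\frac{U_1U_2(U_1+U_2)}{(1+U_2)^2},\ \frac{U_1U_2}{1+U_2}\right).
\end{equation}
If $\mu=(1-q)s+hq$, then $G(U)-\mu U=F(u)-su$. Therefore a Rankine--Hugoniot jump for $F$ with speed $s$ is a Rankine--Hugoniot jump for $G$ with speed
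\begin{equation}\label{mu}
\mu=(1-q^-)s+h^-q^-=(1-q^+)s+h^+q^+ .
\end{equation}

\begin{lemma}\label{equiv}
Let $u,v\in\Lone$ have total variation at most $N$, and let $U,V$ be their Lagrangian forms. Then $\|u-v\|\le C(1+N)\|U-V\|$ and $\|U-V\|\le C(1+N)\|u-v\|$.
\end{lemma}
\begin{proof}
The two maps $x\mapsto y$ have derivatives in $[\frac12,2]$ and differ by at most $\|u-v\|$. Their inverses have the form $y\mapsto y+\int_{-\infty}^yU_2$, so they differ by at most $\|U-V\|$. Composing a function of total variation $N$ with two such maps, at uniform distance $d$, gives functions at $\Lone$ distance at most $CNd$. Both claims now follow from the triangle inequality.
\end{proof}

For two states $U,V$, consider the averaged matrix $B=\int_0^1DG(U+\tau(V-U))\,d\tau$. It is symmetric in $U,V$ and close to $\operatorname{diag}(-1,0)$. Its eigenvalues $\mu_1<\mu_2$ and its eigenvectors $r_1=(1,\theta_1)$, $r_2=(\theta_2,1)$ are smooth functions of $(U,V)$, with $\theta_i=O(\delta)$. We define $\xi_1,\xi_2$ by the first of the equations
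\begin{equation}\label{xi}
V-U=\sum_i\xi_ir_i,\qquad G(V)-G(U)=\sum_i\mu_i\xi_ir_i ;
\end{equation}
the second then follows. We shall use two properties:
\begin{equation}\label{small}
|D\mu_1|+|D\theta_2|\le C\delta,\qquad\qquad\theta_k=0\quad\text{if }U_j=V_j=0 .
\end{equation}
The second holds because $G_j$ vanishes on $\{U_j=0\}$. For the first, note that $\mu_1=B_{11}+B_{12}\theta_1$ and $\theta_2=B_{12}/(\mu_2-B_{11})$. By~\eqref{G}, both $B_{11}+1$ and $B_{12}$ vanish to second order at the origin. This is what the change of coordinates gains.

\subsection{Lyapunov functional}\label{S:Phi}

Let $u$ and $v$ be approximate solutions as in Proposition~\ref{apriori}, with parameters $\eps$ and $\eps'$. We spread the source over each step by setting
\begin{equation}\label{hat}
\hat u(t)=u(t)+\omega(t-t_m)\Sigma(u(t)),\qquad t_m<t<t_{m+1},
\end{equation}
and we define $\hat v$ likewise, with its own time steps. These functions are continuous in time with values in $\Lone$, and $\hat u$ has the same $q$-component as $u$. Let $U(t),V(t)$ be their Lagrangian forms. A front $\alpha$ of $u$ or $v$ gives a jump of $U$ or $V$ at a point $y_\alpha(t)$. It keeps its labels $\rho_\alpha,n_\alpha,\sigma_\alpha$.

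Put $\kappa=\delta^{1/4}$, $c_1=1$ and $c_2=\kappa^2$. With $\xi_i=\xi_i(U(t,y),V(t,y))$, we define
\begin{equation}\label{Phi}
\Phi(t)=\sum_{i=1}^2c_i\int_\R\Big((1+a_i)|\xi_i|+b_i\,\xi_i\Big)\,dy .
\end{equation}
The weights $a_i$ count the fronts of both solutions that approach $y$ transversally:
\[
a_1(y)=\kappa\sum_{2\text{-fronts},\ y_\alpha<y}|\rho_\alpha|,\qquad
a_2(y)=\kappa\sum_{1\text{-fronts},\ y_\alpha>y}|\rho_\alpha| .
\]
The weights $b_i$ count the fronts of the same family, with a sign:
\[
b_i(y)=(-1)^i\kappa^{-3}\Bigg(\sum_{i\text{-fronts of }u,\ y_\alpha<y}n_\alpha|\rho_\alpha|\ -\sum_{i\text{-fronts of }v,\ y_\alpha<y}n_\alpha|\rho_\alpha|\Bigg).
\]
Since $|n_\alpha|\le\kappa^4$, we have $a_i,|b_i|\le2\kappa M'\le\frac12$ for $\delta$ small. Hence
\begin{equation}\label{PhiL1}
C^{-1}\kappa^2\|U-V\|\le\Phi\le C\|U-V\| .
\end{equation}
Exchanging $u$ and $v$ changes the signs of $\xi_i$ and $b_i$, and leaves $\Phi$ unchanged.

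\subsection{Main results}

\begin{theorem}\label{stab}
Given $M>0$ and $\delta$ small enough, there is $L=L(M,\delta)$ such that any two approximate solutions as in Proposition~\ref{apriori}, with parameters $\eps$ and $\eps'$, satisfy
\[
\|u(t)-v(t)\|\le L\,e^{L\omega t}\Big(\|u(0)-v(0)\|+(\eps+\eps')(1+t)\Big),\qquad0\le t\le T .
\]
\end{theorem}

The next two statements contain \cite[Theorems 2.4 and 2.7]{ACC}.

\begin{theorem}\label{main-hom}
For every $M_0>0$ there are $\delta_0,\delta_0^*,M_0^*,L>0$ for which the following holds. Put $\cD_0=\cD(M_0,\delta_0)$ and $\cD_0^*=\cD(M_0^*,\delta_0^*)$. There are maps $\cS_t:\cD_0^*\to\Lone$ such that, for $\bar u,\bar v\in\cD_0$ and $t,\tau\ge0$:
\begin{itemize}
\item[(i)] $\cS_t\bar u$ and $\cS_t\cS_\tau\bar u$ belong to $\cD_0^*$;
\item[(ii)] $\cS_0\bar u=\bar u$ and $\cS_t\cS_\tau\bar u=\cS_{t+\tau}\bar u$;
\item[(iii)] $\|\cS_t\bar u-\cS_\tau\bar v\|\le L\big(\|\bar u-\bar v\|+|t-\tau|\big)$;
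\item[(iv)] $t\mapsto\cS_t\bar u$ is an entropy weak solution of~\eqref{hom} with datum $\bar u$, and it is the unique limit of front tracking approximations in $\cD_0^*$ whose data tend to $\bar u$;
\item[(v)] for piecewise constant $\bar u$ and small $t$, $\cS_t\bar u$ is the juxtaposition of the solutions of the Riemann problems at the jumps of $\bar u$.
\end{itemize}
Any semigroup that satisfies \textup{(iii)} and \textup{(v)} on an invariant domain containing $\cD_0^*$ agrees with $\cS$ on $\cD_0$.
\end{theorem}

\begin{theorem}\label{main}
The constants in Theorem~\ref{main-hom} can be chosen so that there are also maps $\cP_t:\cD_0^*\to\Lone$ such that, for $\bar u,\bar v\in\cD_0$ and $t,\tau\ge0$:
\begin{itemize}
\item[(i)] $\cP_t\bar u$ and $\cP_t\cP_\tau\bar u$ belong to $\cD_0^*$;
\item[(ii)] $\cP_0\bar u=\bar u$ and $\cP_t\cP_\tau\bar u=\cP_{t+\tau}\bar u$;
\item[(iii)] $\|\cP_t\bar u-\cP_\tau\bar v\|\le L\big(e^{Lt}\|\bar u-\bar v\|+|t-\tau|\big)$;
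\item[(iv)] $t\mapsto\cP_t\bar u$ is an entropy weak solution of~\eqref{sys} with datum $\bar u$.
\end{itemize}
Moreover,
\begin{equation}\label{tangent}
\|\cP_t\bar u-\cS_t\bar u-t\,\Sigma(\bar u)\|\le Lt^2\qquad\text{for }\bar u\in\cD_0^*,\ 0\le t\le1 .
\end{equation}
\end{theorem}

Estimate~\eqref{tangent} is the one by which the evolution operator is characterized in~\cite{ACC}.

\section{Interaction estimates -- Proof of Proposition~\ref{apriori}}\label{S3}

\subsection{Basic interaction estimates}

In Riemann coordinates, the map $u\mapsto u+\tau\Sigma(u)$ with $0\le\tau\le1$ reads $w\mapsto w+\tau\Gamma(w,\tau)$. Since $w_k=u_k(1+O(u_j))$, the component $\Gamma_1$ is a smooth multiple of $w_1w_2$, and $\Gamma_2$ is a smooth multiple of $w_1w_2^2$. Across any front we therefore have $[\Gamma_1]=O(|\sigma|)$ and $[\Gamma_2]=O(\delta|\sigma|)$.

Below, $\boldsymbol\rho=(\rho_1,\rho_2)$ lists the sums of the incoming sizes in each family, and $\hat{\boldsymbol\rho}$ lists the outgoing sizes.

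\begin{lemma}\label{inter}
\textup{(a)} At a collision, $|\hat{\boldsymbol\rho}-\boldsymbol\rho|\le C\delta^2I$. The sums of $|\rho|$, of $n|\rho|$ and of $\sigma$ over the fronts of either family change by $O(I)$.

\textup{(b)} If $u\mapsto u+\tau\Sigma(u)$ is applied to both sides of a front, then $\hat{\boldsymbol\rho}=\boldsymbol\rho+\tau[\Gamma]+O(\tau\delta^2|\sigma|)$. The same sums change by $O(\tau|\sigma|)$.
\end{lemma}
\begin{proof}
We apply~\eqref{miss}.

(a) For different families, exchanging the two waves moves the base point of $\Theta_k$ by $O(|\rho_j|)$. By~\eqref{Theta}, $|d|\le C|\rho_1\rho_2|(\rho_1^2+\rho_2^2)\le C\delta^2I$. The number $n$ of the $k$-wave changes by $O(|\rho_j|)$.

For two $k$-fronts with left states $w$ and $w'$,
\[
|d|=|\Theta_k(w,\rho)+\Theta_k(w',\rho')-\Theta_k(w,\rho+\rho')|\le C|n\rho\rho'|(|\rho|+|\rho'|)
\]
by~\eqref{Theta}, and $d=0$ if neither front is a shock. So again $|d|\le C\delta^2I$. Here $|n'-n|\le C\sigma_+\rho^2$, and the outgoing $k$-wave has $\hat n=n+O(\delta^2I)$. In both cases the claim on the sums follows.

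(b) The left state moves by $O(\tau\delta|n|)$. By~\eqref{Theta}, $\Theta_k$ changes by $O(\tau|n||\rho|^3)$, so $d=\tau[\Gamma]+O(\tau\delta^2|\sigma|)$. The new wave of the same family has $\hat n=n(1+O(\tau\delta))$.
\end{proof}

\subsection{A priori bounds}

We now prove Proposition~\ref{apriori}. Let $K\ge2$ be a constant, to be fixed in terms of $M$, and let $C_K$ denote constants depending only on $M$ and $K$. We shall take $M'$ larger than these constants, and then $\delta$ small. Assume that up to some time
\begin{equation}\label{H}
|w_1|,|w_2|\le\delta,\qquad\sum_m|\pi_m|\le K .
\end{equation}
Steps 1--4 show that~\eqref{H} then holds with $\delta/2$ and $K/2$, and Step 5 concludes.

\step{1} \emph{Total strength and errors.} Let $\cQ$ be the sum of $|\rho_\alpha\rho_\beta|$ over all pairs formed by a $2$-front and a $1$-front on its right. For a large absolute constant $A$, consider the Glimm functional
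\[
\cG=\cV-\frac1\delta\sum\sigma_+|\rho|+A\cQ\ \ge\ \frac{\cV}2 .
\]
By Lemma~\ref{inter}(a) and its proof, at a collision its three terms change as follows, up to $O(\delta+A\delta^2\cV)I$:
\begin{center}
\begin{tabular}{l|ccc}
&$\cV$&$-\delta^{-1}\sum\sigma_+|\rho|$&$A\cQ$\\\hline
different families&$0$&$O(I)$&$-AI$\\
same family, $\rho\rho'<0$&$-2I$&$0$&$\le0$\\
same family, $\rho\rho'>0$&$0$&$-2I$&$0$
\end{tabular}
\end{center}
Thus $\Delta\cG\le-I$ as long as $\delta^2\cV$ is small. At a time step, $\Delta\cG\le C(1+\cV)|\pi_m|$ by Lemma~\ref{inter}(b). So $1+\cG+\sum I$ does not increase at collisions, and at time steps it is multiplied by at most $1+C|\pi_m|$. By induction,
\begin{equation}\label{VI}
\cV+\sum I\le C_K .
\end{equation}

The quantity $Z=\sum(\sigma_--\eps)_+$ vanishes after each time step. At a collision it increases by at most $CI$, because two rarefaction fronts of one family never meet. Since $\cE\le2\eps\cV+Z$, we get $\int_0^t\cE\le C_K\eps(1+t)\le C_K\delta^2$.

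\step{2} \emph{Transport between time steps.} Introduce the measures and functions
\[
\nu_k=|u_k|\,dx+\sum_{k\text{-fronts}}|\rho_\alpha|\,\boldsymbol\delta_{x_\alpha},\qquad
\tilde w_k(x)=\sum_{k\text{-fronts},\ x_\alpha<x}\rho_\alpha,\qquad z_k=|\tilde w_k|+\delta^2 .
\]
As $|w_k-\tilde w_k|\le C\delta^3\cV\le\delta^2$, we have $|w_k|\le z_k\le|w_k|+2\delta^2$.

By~\eqref{defect}, $h_t-(ph)_x$ is a measure of mass at most $C\cE(t)$ at each time. The same bound holds for the positive part of $|q|_t+(h|q|)_x$. Indeed, at a front $[(h-\dot x)|q|]$ is bounded by~\eqref{defect}, unless both $q$ and $h-\dot x$ change sign. In that case we have a $2$-front with $|q^\pm|\le C|\rho|$, and $[(h-\dot x)|q|]\le C[h]_+|\rho|$. Finally $[h]_+\le C\sigma_-$, because on a $2$-shock $(1+s)[h]=-s[q]\le0$.

Thus $\nu_1$ moves with speeds below $-3/4$, and $\nu_2$ moves with speeds above $-1/4$. The mass created in $(t_m,t_{m+1})$ is at most
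\[
e_m=C\delta^2\sum I+C\int\cE,
\]
where sum and integral refer to that interval. Note that $\sum e_m\le C_K\delta^2$. A collision leaves $\tilde w_k$ unchanged on its left and shifts it by $O(\delta^2I)$ on its right. So in that interval $\nu_k(\R)$ and $\sup z_k$ increase by at most $e_m$. On moving half-lines, which the fronts and the mass in question can only leave, we obtain
\begin{align}
\nu_2(t_{m+1}-)\big((-\infty,x)\big)&\le\nu_2(t_m+)\big((-\infty,x+\tfrac\eps4)\big)+e_m,\label{T2}\\
\nu_1(t_{m+1}-)\big((x,\infty)\big)&\le\nu_1(t_m+)\big((x+\tfrac{3\eps}4,\infty)\big)+e_m,\label{T1}\\
\sup_{(x,\infty)}z_1(t_{m+1}-)&\le\sup_{(x+3\eps/4,\,\infty)}z_1(t_m+)+e_m.\label{Tz}
\end{align}
At a time step, Lemma~\ref{inter}(b) gives
\begin{gather}
\nu_1(t_m+)\le\nu_1(t_m-)+C\pi_m,\qquad\nu_2(t_m+)\le\nu_2(t_m-)+C\delta\,\pi_m,\label{Snu}\\
\tilde w(t_m+)=\tilde w(t_m-)+\omega\eps\,\Gamma(w(t_m-),\eps)+O(\delta^2|\pi_m|).\label{Sw}
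\end{gather}
In particular $\nu_k(\R)\le C_K$, which bounds $\|u(t)\|$.

\step{3} \emph{Total effect of the source.} If $J$ is an interval of length $\eps/2$ and $x\in J$, then
\begin{equation}\label{sob}
\eps\,|w_k(x\pm)|\le C\nu_k(J).
\end{equation}
Indeed, across a $j$-front $w_k$ is multiplied by $1+O(\delta^2|\rho|)$, and $\delta^2\cV\le1$. So $|w_k(x\pm)|$ is at most $C|w_k(x')|$ plus $C$ times the strength of the $k$-fronts in $J$. It remains to integrate over $x'\in J$.

For a large absolute constant $\gamma$, put
\[
W_m^\pm(x)=\exp\Big(\gamma\,\nu_2(t_m\pm)\big((-\infty,x)\big)\Big),\qquad\cA_m=\int W_m^+\,d\nu_1(t_m+).
\]
These weights are nondecreasing and lie in $[1,C_K]$. By~\eqref{T2} and~\eqref{Snu},
\begin{equation}\label{W}
W_m^-(x+\tfrac\eps2)\le W_{m-1}^+(x+\tfrac{3\eps}4)+C_Ke_{m-1},\qquad W_m^+\le W_m^-+C_K\delta|\pi_m| .
\end{equation}
Applying~\eqref{T1} to the superlevel sets of $W_m^-(\cdot+\frac\eps2)$, and using~\eqref{Snu}, we deduce
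\begin{align*}
\int W_m^-(x+\tfrac\eps2)\,d\nu_1(t_m-)&\le\cA_{m-1}+C_Ke_{m-1},\\
\cA_m&\le\int W_m^-\,d\nu_1(t_m-)+C\int W_m^-\,d\pi_m+C_K\delta|\pi_m| .
\end{align*}
At time $t_m-$ we have $\pi_m\le C\eps(|w_2|\nu_1+|w_1|\nu_2)$. Hence~\eqref{sob} and the inequality $dW_m^-\ge\gamma W_m^-d\nu_2$ give
\[
\int W_m^-\,d\pi_m\le C\iint_{x\le x'<x+\eps/2}W_m^-(x')\,d\nu_2(x')\,d\nu_1(x)\le\frac C\gamma\int\Big(W_m^-(x+\tfrac\eps2)-W_m^-(x)\Big)d\nu_1(x).
\]
For $\gamma$ large, the last three inequalities yield $\cA_m+|\pi_m|\le\cA_{m-1}+C_K(e_{m-1}+\delta|\pi_m|)$. Therefore
\[
\sum|\pi_m|\le\cA_0+C_K\delta\le CMe^{CM}+1 .
\]
We define $K$ to be twice the right hand side.

\step{4} \emph{Uniform bounds.} Let $\cB_m=\sup_xW_m^+z_1(t_m+)$. By~\eqref{Sw} and~\eqref{sob}, for $\gamma$ large,
\[
z_1(t_m+,x)\le\frac{W_m^-(x+\eps/2)}{W_m^-(x)}\,z_1(t_m-,x)+C\delta^2|\pi_m| .
\]
With~\eqref{Tz}, \eqref{W} and $z_1\le2\delta$, this gives $\cB_m\le\cB_{m-1}+C_K(e_{m-1}+\delta^2|\pi_m|)$.

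Next, $\omega\eps|w_1w_2|\le\omega\eps\TV(w_1w_2)\le C|\pi_m|$ at time $t_m-$. So~\eqref{Sw} gives $z_2(t_m+)\le(1+C|\pi_m|)\,z_2(t_m-)$. Summing over the steps, for $k=1,2$ we obtain
\[
|w_k|\le z_k\le C_K\big(\delta/M'+\delta^2\big)\le\delta/2 .
\]

\step{5} \emph{Continuation.} A single collision or time step multiplies $\sup|w_k|$ by at most $1+C\delta$, and adds at most $C_K\eps\le1$ to $\sum|\pi_m|$. Hence~\eqref{H} propagates by induction, and with it all the stated bounds.

It remains to exclude an accumulation of collisions at some time $t^*$. Between time steps the number of fronts does not increase, so it would be constant shortly before $t^*$. Label these fronts $x_1\le\dots\le x_N$. Each collision then leaves a $1$-front on the left and a $2$-front on the right. Take a maximal string $x_i,\dots,x_{i'}$, with $i<i'$, in which each consecutive pair collides infinitely often. Then $x_{i'}-x_i\to0$ as $t\to t^*$. But eventually $x_i$ is a $1$-front and $x_{i'}$ is a $2$-front, so $x_{i'}-x_i$ increases strictly. This contradiction ends the proof.\qed

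\section{\texorpdfstring{$\Lone$}{L1}-stability estimates -- Proof of Theorem~\ref{stab}}\label{S4}

We follow the functional~\eqref{Phi} in time. In this section $L$ denotes constants depending only on $M$ and $\delta$.

\subsection{Analysis at collisions and time steps}

At these times $U$ and $V$ are continuous in $\Lone$, and only the weights change. By Lemma~\ref{inter}, they change uniformly by at most $LI$ at a collision and by at most $L|\pi_m|$ at a time step. So $\Phi$ is multiplied by at most $1+LI$ or $1+L|\pi_m|$. By Proposition~\ref{apriori}, the product of all these factors is bounded by a constant $L$.

\subsection{Analysis between interactions}

At almost every other time,
\begin{equation}\label{dPhi}
\dot\Phi=R+\sum_\alpha E_\alpha,\qquad E_\alpha=\sum_ic_i\Big[\big((1+a_i)|\xi_i|+b_i\xi_i\big)(\mu_i-\dot y_\alpha)\Big].
\end{equation}
The brackets denote the jump at $y_\alpha$. The terms containing $\mu_i$ can be inserted because their sum over $\alpha$ telescopes to zero. If a front of $U$ and one of $V$ travel together, we regard them as two adjacent jumps.

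The term $R$ accounts for the variation of $U$ and $V$ between the fronts. There $U_t=\omega\Sigma^*(U)+O(\eps|U|)$, with $\Sigma^*(U)=(U_1U_2/(1+U_2),0)$, and similarly for $V$. The smooth function $D_U\xi\,\Sigma^*(U)+D_V\xi\,\Sigma^*(V)$ vanishes for $U=V$, since $\xi(U,U)=0$. Hence
\begin{equation}\label{R}
|R|\le L\omega\Phi+L(\eps+\eps').
\end{equation}
By the symmetry of $\Phi$, it suffices to estimate $E_\alpha$ at the fronts of $u$.

\begin{lemma}\label{front}
At every front of $u$ we have $E_\alpha\le C(\eps+\sigma_-+\cE_u)|\rho|$, where $\cE_u$ is the error rate of $u$.
\end{lemma}
\begin{proof}
Let the front belong to the $k$-th family. We drop the index $\alpha$.

\step{1} \emph{Reduction to an exact jump.} Let $u^\diamond$ be the point of size $\rho$ on the $k$-th Hugoniot curve through $\hat u^-$. Let $s$ and $\mu$ be the speeds~\eqref{speed} and~\eqref{mu} of this jump. By Lemma~\ref{inter}(b) and the form of the wave curves,
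\begin{equation}\label{near}
|\hat u^+-u^\diamond|\le C(\eps+\sigma_-)|\rho|,\qquad|\dot x-s|\le C(\eps+\sigma_-).
\end{equation}
Differentiating $y=x-\int_{-\infty}^xq$ and applying~\eqref{defect} to the fronts on the left, we find
\[
\dot y=(1-q^-)\dot x+h^-q^-+O(\cE_u)=\mu+O(\eps+\sigma_-+\cE_u).
\]
With the weights kept fixed, $E$ is Lipschitz in $U^+$, and it is affine in $\dot y$ with slope $O(|\rho|)$. So we may assume that $\hat u^+=u^\diamond$ and $\dot y=\mu$, and we must then prove $E\le C\sigma_-|\rho|$. Note that
\[
U_j^\pm=n(1+O(\delta)),\qquad[U_j]=O(|n\rho|),\qquad[\xi_k]=-\rho(1+O(\delta)).
\]

\step{2} \emph{The flux identity.} Put $\phi_i^\pm=(\mu_i^\pm-\mu)\xi_i^\pm$. By~\eqref{xi},
\[
\sum_i\phi_i^\pm r_i^\pm=G(V)-G(U^\pm)-\mu(V-U^\pm).
\]
By the Rankine--Hugoniot condition this vector is the same on both sides of the front. In components, $[\phi_1+\theta_2\phi_2]=0$ and $[\phi_2+\theta_1\phi_1]=0$. We solve for $[\phi_1]$ and $[\phi_2]$, using $\theta_i=O(\kappa^4)$, and get
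\begin{equation}\label{J}
J:=c_1|[\phi_1]|+c_2|[\phi_2]|\le C\kappa^2\big|[\theta_1]\phi_1^-\big|+C\big|[\theta_2]\phi_2^-\big| .
\end{equation}

\step{3} \emph{The terms of the $k$-th family.} Put $\zeta=|\xi_j^-|+|\xi_j^+|$ and $X=c_j|\rho|\zeta$. Let $V'$ be the point on the $k$-th Hugoniot curve through $U^-$ with $V'_k=V_k$. Then $V'-U^-$ is an eigenvector of $B(U^-,V')$. Hence $\xi_j(U^-,V')=0$, and $\mu_k(U^-,V')$ is the speed of the jump from $U^-$ to $V'$. Since $\partial\xi_j/\partial V_j=1+O(\delta)$, we have $|V-V'|\le2\zeta$. This has two consequences.

First, $|V_j|\le C(|n|+\zeta)$. By~\eqref{small}, $|\partial\theta_k/\partial U_k|\le C(|U_j|+|V_j|)$. Therefore
\begin{equation}\label{theta}
|[\theta_k]|\le C(|n|+\zeta)|\rho| .
\end{equation}

Second, $U^+$ and $V'$ lie on the same Hugoniot curve. By~\eqref{gnl}, \eqref{speed}, \eqref{mu} and the mean value theorem,
\[
\mu_k(U^-,V')-\mu=(-1)^{k+1}\chi\,n\,(V_k-U_k^+)\qquad\text{for some }\chi\in[\tfrac12,2].
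\]
Here $V_k-U_k^+=\xi_k^++O(\delta\zeta)$. Moreover $c_k|D\mu_k|\le C\kappa^2c_j$; this follows from~\eqref{small} if $k=1$, and from $c_2=\kappa^2$ if $k=2$. Hence
\begin{equation}\label{P}
c_k|\phi_k^--P|\le C\kappa^2c_j\,\zeta\,|\xi_k^-|,\qquad\text{where }P=(-1)^{k+1}\chi\,n\,\xi_k^+\xi_k^- .
\end{equation}

We return to~\eqref{J}. Its term of index $j$ is at most $C\kappa^2X$. For $j=1$ this is clear, and for $j=2$ it follows from $|[\theta_2]|\le C\kappa^4|\rho|$. By~\eqref{theta} and~\eqref{P}, its term of index $k$ is at most
\[
C(|n|+\zeta)|\rho|\,(|P|+\delta\zeta)\le C|n\rho P|+C\delta^2|\rho|\zeta .
\]
Since $c_1,c_2\ge\kappa^2$, we conclude that
\begin{equation}\label{J2}
J\le C\kappa^2X+C\kappa^{-2}c_k|n\rho P| .
\end{equation}

\step{4} \emph{Conclusion.} The weights $a_k$ and $b_j$ do not jump at the front, while
\[
[a_j]=-(-1)^j\kappa|\rho|,\qquad[b_k]=(-1)^k\kappa^{-3}n|\rho| .
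\]
Also $(-1)^j(\mu_j^\pm-\mu)\ge\frac12$. So the term of index $j$ in $E$ equals
\[
c_j\Big((-1)^j\big[(1+a_j)|\phi_j|\big]+b_j[\phi_j]\Big)\le-\frac\kappa4X+CJ .
\]
The term of index $k$ equals
\[
c_k\big[\big((1+a_k)\sgn\xi_k+b_k\big)\phi_k\big]\le c_k\big((1+a_k)[\sgn\xi_k]+[b_k]\big)\phi_k^-+CJ .
\]
By~\eqref{P}, replacing $\phi_k^-$ with $P$ here costs at most $C\kappa^2X$. Indeed $|[b_k]|\le\kappa|\rho|$, and $|\xi_k^-|\le C|\rho|$ whenever $[\sgn\xi_k]\ne0$. Using~\eqref{J2}, for $\kappa$ small all multiples of $\kappa^2X$ are absorbed by $-\kappa X/4$. We are left with
\[
E\le c_k\Big\{(1+a_k)[\sgn\xi_k]P+[b_k]P+C\kappa^{-2}|n\rho P|\Big\},\qquad[b_k]P=-\kappa^{-3}|n\rho P|\,\sgn(\xi_k^+\xi_k^-).
\]
If $P=0$ we are done. Otherwise there are two cases.

If $\xi_k^+\xi_k^->0$, the expression in braces is $(-\kappa^{-3}+C\kappa^{-2})|n\rho P|\le0$.

If $\xi_k^+\xi_k^-<0$, then $[\sgn\xi_k]=-2\sgn\rho$, so the first term in braces is $-2(1+a_k)|P|\sgn\sigma$. The other two add up to at most $C\kappa^{-3}\delta^2|P|\le|P|$. Thus $E\le0$ if $\sigma>0$. If $\sigma<0$, we use $|\xi_k^\pm|\le C|\rho|$ and obtain $E\le C|P|\le C|n|\rho^2=C\sigma_-|\rho|$.
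\end{proof}

\subsection{End of the proof}

By~\eqref{dPhi}, \eqref{R} and Lemma~\ref{front},
\begin{equation}\label{ode}
\dot\Phi\le L\omega\Phi+L(\cE_u+\cE_v+\eps+\eps').
\end{equation}
We integrate this inequality, using the bound on the jumps of $\Phi$ and Proposition~\ref{apriori}. This gives
\[
\Phi(t)\le Le^{L\omega t}\big(\Phi(0)+(\eps+\eps')(1+t)\big).
\]
By~\eqref{PhiL1} and Lemma~\ref{equiv}, $\Phi$ is equivalent to $\|\hat u-\hat v\|$. Since $\|u-\hat u\|\le M'\eps$ and $\|v-\hat v\|\le M'\eps'$, Theorem~\ref{stab} follows.\qed

\section{The evolution operators -- Proof of Theorems~\ref{main-hom} and~\ref{main}}\label{S5}

\step{1} \emph{Construction.} Starting from $M_0$, let $M_{i+1}$ be the constant $M'$ that Proposition~\ref{apriori} associates with $M_i$, for $i=0,1,2$. Choose $\delta_3$ small enough, and put $\delta_i=\delta_{i+1}/M_{i+1}$ and $\cD_i=\cD(M_i,\delta_i)$. These sets increase with $i$, and approximate solutions starting in $\cD_i$ remain in $\cD_{i+1}$. We take $\cD_0^*=\cD_1$.

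Given $\bar u\in\cD_2$, let $u^\eps$ be $\eps$-approximate solutions whose data lie in $\cD_2$ and tend to $\bar u$. By Theorem~\ref{stab} they converge in $\Lone$, locally uniformly in time, to a limit that depends only on $\bar u$. We call it $\cS_t\bar u$ if $\omega=0$ and $\cP_t\bar u$ if $\omega=1$. Both operators map $\cD_i$ into $\cD_{i+1}$ for $i=0,1,2$. Theorem~\ref{stab} and the bound $\|u^\eps(t)-u^\eps(\tau)\|\le CM_3(|t-\tau|+\eps)$ give property (iii) of both theorems, on all of $\cD_2$.

Let $\bar u\in\cD_1$ and $\tau>0$. Take the data in $\cD_1$, and let $\eps=\tau/m$ with $m\to\infty$. Then $u^\eps(\tau+\cdot)$ is an $\eps$-approximate solution, whose datum lies in $\cD_2$ and converges to the limit at time $\tau$. This proves the semigroup law on $\cD_1$, and hence (i) and (ii).

\step{2} \emph{Entropy solutions.} The entropies $\eta$ of~\eqref{eq} solve $(1+h+q)\eta_{hq}=h\eta_{hh}+q\eta_{qq}$. Prescribe the Cauchy data of $h^2+q^2$ on the line $h=q$. The Cauchy--Kovalevskaya theorem gives a solution near the origin, with Hessian twice the identity at the origin. It is thus uniformly convex there. Let $\mathfrak q$ be its flux.

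Differentiation along a Hugoniot curve $S(\rho)$ through $u^-$, with speed $s(\rho)$, gives Lax's formula
\[
[\mathfrak q]-s[\eta]=\int_0^\rho s'(\tau)\Big(\eta(u^-)-\eta(S(\tau))-D\eta(S(\tau))(u^--S(\tau))\Big)d\tau .
\]
By~\eqref{gnl} and~\eqref{speed}, this quantity has the sign of $-\sigma$ and is $O(|\sigma|\rho^2)$.

Together with~\eqref{near}, this shows that the functions $\hat u^\eps$ of~\eqref{hat} satisfy~\eqref{eq} and the inequality $\eta_t+\mathfrak q_x\le\omega D\eta\,\Sigma$ up to measures of mass at most $L\eps(1+T)$ on $[0,T]\times\R$. So the limit, which is locally $BV$, satisfies both exactly. At each of its approximate jumps the Rankine--Hugoniot condition holds and $[\mathfrak q]-s[\eta]\le0$. Hence $\sigma\ge0$, which is the Lax condition.

\step{3} \emph{Riemann problems and uniqueness.} Let $\omega=0$ and let $\bar u$ be piecewise constant. For a time independent of $\eps$ no collision occurs in $u^\eps$, and $u^\eps$ converges to the juxtaposed Riemann solutions. This proves (v) on $\cD_2$.

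Let $z:[0,T]\to\cD_1$ be Lipschitz. Estimating the speed of the curve $t\mapsto\cS_{T-t}z(t)$ by (ii) and (iii) gives the standard error formula \cite[Theorem~2.9]{Bre}
\[
\|z(T)-\cS_Tz(0)\|\le L\int_0^T\liminf_{\tau\to0+}\frac{\|z(t+\tau)-\cS_\tau z(t)\|}\tau\,dt .
\]
By (v), the integrand is at most $C\cE(t)$ for our approximations. It is at most $L\eps$ for the usual $\eps$-front tracking approximations \cite{Bre,BD}. So all of these converge to $\cS_t\bar u$, which completes (iv).

The same formula holds for any other semigroup with properties (iii) and (v) on an invariant domain containing $\cD_1$. Applied to $z=u^\eps$, it shows that such a semigroup agrees with $\cS$ on $\cD_0$.

\step{4} \emph{Proof of~\eqref{tangent}.} Fix $\tau\le1$. Let $u$ and $v$ be $\eps$-approximate solutions of~\eqref{sys} and~\eqref{hom} respectively, with the same datum in $\cD_1$. Define $\Phi$ on $[0,\tau]$ as before, but with $\hat v=v+t\,\Sigma(v)$. In Section~\ref{S4}, the only change is that the errors $O(\eps')$ due to the passage from $v$ to $\hat v$ become $O(\tau)$. So~\eqref{ode} holds with $\omega=1$ and $\eps'=\eps+\tau$.

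Since $\Phi(0)=0$, we get $\|\hat u(\tau)-\hat v(\tau)\|\le L(\eps+\tau^2)$. Letting $\eps\to0$ and using $\|\Sigma(\cS_\tau\bar u)-\Sigma(\bar u)\|\le L\tau$, we obtain~\eqref{tangent}.\qed

\end{document}
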